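# The submersion and inverse function theorems beyond Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that a naïve submersion of class $C^r$, $r\ge2$, from any locally convex manifold into a Banach manifold is a submersion. We extend this theorem to a strictly larger class of targets, with no extra hypothesis on the map or its domain. To do so we construct a non-normable Fréchet space on which the inverse function theorem, with arbitrary locally convex parameters, holds for every $C^2$-map. We also prove that for separable real targets Glöckner's hypotheses are necessary.

## 1. Introduction

Locally convex spaces are Hausdorff, and real unless stated otherwise. Maps of class $C^r$ are understood in Bastiani's sense: the iterated directional derivatives of order at most $r$ exist and are jointly continuous in the point and the directions. Analytic maps ($r=\omega$) are as in [G, GN].

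A $C^r$-map $f\colon M\to N$ is a *$C^r$-submersion* if, in suitable charts around each point, it is the restriction of a continuous linear map with a continuous linear right inverse. It is a *naïve submersion* if each $T_xf$ has a continuous linear right inverse. Immersions and naïve immersions are defined likewise, with left inverses.

### Known results

**Theorem A** (Glöckner [G]). *If $N$ is finite-dimensional, or if $N$ is a Banach manifold and $r\ge 2$, then every naïve submersion $M\to N$ of class $C^r$ is a $C^r$-submersion.*

The theorem rests on the following property of Banach spaces; see [G, 1.1], [G1] and the earlier work [Hi].

**Definition.** A locally convex space $F$ has *property* (IF) if the following holds for every locally convex space $E$ and all $2\le r\le\infty$. Let $g$ be a $C^r$-map from a neighbourhood of $(x_0,y_0)\in E\times F$ to $F$ whose partial differential in $y$ at $(x_0,y_0)$ is an automorphism of $F$. Then $\Theta(x,y)=(x,g(x,y))$ is a local $C^r$-diffeomorphism at $(x_0,y_0)$.

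Diez and Rudolph [DR] extended Theorem A to normal form theorems, again using Banach targets or domains, or Nash–Moser hypotheses. The inverse function theorems available in Fréchet spaces restrict the map. They require estimates for inverses of the differential on a whole neighbourhood [Ham, E, IZ], or metric boundedness [Mü].

Two related results concern the spaces themselves. Lobanov [L] found non-normable Fréchet spaces in which Picard's theorem for differential equations holds. Prostov [P] showed that the pointwise theorem on differentiability of the inverse of a homeomorphism fails in non-normable Fréchet spaces. To my knowledge, no non-Banach space was known to have (IF), or to be an admissible target in Theorem A.

### New results

**Theorem 1.** *There is a non-normable Fréchet space $\mathbb F$ with property* (IF).

Let $\mathcal K$ be the class of real or complex locally convex spaces that are real-isomorphic to a complemented subspace of $V\times\mathbb F^n$, for some Banach space $V$ and some $n\ge0$. It contains all Banach spaces, as well as $\mathbb F$ and its complexification.

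**Theorem 2.** *Let $r\in\{2,3,\dots,\infty,\omega\}$, with $r=\omega$ in the complex case. Let $f\colon M\to N$ be a $C^r$-map between locally convex manifolds.*

*(a) If $N$ is modelled on a space in $\mathcal K$ and $T_xf$ has a continuous linear right inverse, then $f$ is a $C^r$-submersion near $x$. In particular, Theorem A holds for all such $N$.*

*(b) If $M$ is modelled on a space in $\mathcal K$ and $f$ is a naïve immersion, then $f$ is a $C^r$-immersion.*

*(c) Let $r\in\{\infty,\omega\}$, let $G$ be a $C^r$-Lie group, and let $H$ be a subgroup that is a split submanifold. If $L(H)$ or $L(G)/L(H)$ belongs to $\mathcal K$, then $G/H$ has a manifold structure making $G\to G/H$ a $C^r$-submersion.*

Parts (b) and (c) extend Theorems H and G of [G]. Part (c) also drops the assumption, made there in the co-Banach case, that $H$ is regular.

The space $\mathbb F$ is not separable. The following converse of Theorem A shows that this is unavoidable.

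**Theorem 3.** *Let $F$ be a separable real locally convex space and $1\le r\le\infty$. The following are equivalent.*

*(i) Every naïve submersion of class $C^r$ into $F$ is a $C^r$-submersion.*

*(ii) $F$ is finite-dimensional, or $F$ is a Banach space and $r\ge2$.*

*If $F$ is also metrizable but is not a Banach space, there is even a smooth map $F\to F$ that is not open, although all its differentials are automorphisms.*

### Method and credits

The space $\mathbb F$ consists of functions on $[0,1]$. An element of the Banach space defining its $k$-th norm can be moved into $\mathbb F$ by many small changes of single coordinates, with uncountably many choices at each step. For a suitable choice, a given $C^2$-map responds to each change only in that same coordinate. This removes the loss of derivatives.

The design is inspired by prequojections with a continuous norm [BDH, Mo], and by the use of almost disjoint families to build Banach spaces with few operators [KL]. Lemma 2.1(a) is due to Hájek [Há]; we include a short proof. Lemma 2.1(b) is a nonlinear form of Phillips's lemma. Lemma 2.2 is a variant of Bernstein's construction. Everything is proved in ZFC.

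## 2. Two lemmas

Let $\mathbb B$ be the closed unit ball of $\ell^\infty(\mathbb N)$, with unit vectors $\mathbf e_n$. Call $f\colon\mathbb B\to\mathbb R$ *$C$-regular* if $|f|\le C$ and
$$|f(w+v)+f(w-v)-2f(w)|\le C\|v\|^2\qquad\text{whenever } w\pm v\in\mathbb B .$$

**Lemma 2.1.** *(a) If $f$ is $C$-regular, then $f(\mathbf e_n)\to f(0)$.*

*(b) If all $f_n$ are $C$-regular and $f_n(w)\to0$ for every $w\in\mathbb B$, then $f_n(\mathbf e_n)\to0$.*

*Proof.* Fix $N\in\mathbb N$. Let $\epsilon_{ij}$ be independent uniform random signs, and put $W_i=N^{-1}\sum_{j=1}^N\epsilon_{ij}$. The $W_i$ are independent, take values in a finite set $G_N\subset[-1,1]$, and satisfy $\mathbb P(W_i=1)=2^{-N}$. If $A\subset \mathbb N$ is finite and $w\in\mathbb B$ vanishes on $A$, then
$$\Big|\mathbb E f\Big(w+\sum_{i\in A}W_i\mathbf e_i\Big)-f(w)\Big|\le \frac C{2N}.\tag{1}$$
Indeed, add the $N$ independent symmetric vectors $N^{-1}\sum_{i\in A}\epsilon_{ij}\mathbf e_i$ one at a time. Each changes the expectation by at most $C/(2N^2)$.

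(a) Put $Z=f(\sum_{i\in A}W_i\mathbf e_i)$ and $\chi_i=2^N1_{\{W_i=1\}}-1$. The $\chi_i$ are orthogonal, and $\mathbb E\chi_i^2\le 2^N$. By Bessel's inequality, the numbers
$$c_i=\mathbb E[Z\chi_i]=\mathbb E[Z\mid W_i=1]-\mathbb EZ$$
satisfy $\sum_{i\in A}c_i^2\le2^NC^2$. By (1), $c_i$ is within $C/N$ of $f(\mathbf e_i)-f(0)$ for $i\in A$. Hence at most $2^NN^2$ indices $i\in A$ satisfy $|f(\mathbf e_i)-f(0)|>2C/N$. Since $A$ and $N$ are arbitrary, (a) follows.

Applying (a) to $c\mapsto f(w+\sum c_nv_n)$ gives:
$$f(w+v_n)\to f(w)\quad\text{if } w,v_1,v_2,\dots\in\mathbb B\text{ have pairwise disjoint supports.}\tag{2}$$

(b) Suppose $|f_n(\mathbf e_n)|\ge\eta>0$ for all $n$ in an infinite set $A_0$. Fix $N>C/\eta$. Recursively put $n_j=\min A_{j-1}$ and choose an infinite set $A_j\subset A_{j-1}\setminus\{n_j\}$ such that
$$|f_{n_j}(w+v)-f_{n_j}(w)|\le1/j$$
for all $w=\sum_{i\le j}w_i\mathbf e_{n_i}$ with $w_i\in G_N$, and all $v\in\mathbb B$ supported in $A_j$. To find $A_j$, split $A_{j-1}\setminus\{n_j\}$ into infinitely many infinite pieces. By (2), each of the finitely many $w$ rules out only finitely many pieces.

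The random variable $Z_j=f_{n_j}(\sum_{i\le j}W_i\mathbf e_{n_i})$ is within $1/j$ of $f_{n_j}(\sum_{i\in\mathbb N}W_i\mathbf e_{n_i})$ at every sample point. So $Z_j\to0$ pointwise. By dominated convergence,
$$|\mathbb E[Z_j\mid W_j=1]|\le2^N\mathbb E|Z_j|\to0.$$
By (1), this conditional expectation is within $\eta/2$ of $f_{n_j}(\mathbf e_{n_j})$, a contradiction. ∎

Put $\Gamma=[0,1]$.

**Lemma 2.2.** *There is a set $\Lambda\subset\Gamma$ with the following property. Let $P\subset\Gamma^2$ be uncountable and disjoint from the diagonal, and let both coordinate projections be injective on $P$. Then some sequence of distinct points of $P$ converges to a point of $(\Gamma\setminus\Lambda)\times\Lambda$.*

*Proof.* Enumerate as $(K_\xi)_{\xi<\mathfrak c}$ the Cantor sets in $\Gamma^2$ that miss the diagonal and on which both projections are injective. Each has cardinality $\mathfrak c$. So we can recursively choose $(a_\xi,b_\xi)\in K_\xi$ with both coordinates different from all coordinates chosen earlier. Put $\Lambda=\{b_\xi:\xi<\mathfrak c\}$. No $a_\xi$ lies in $\Lambda$.

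Given $P$, discard countably many points so that every point of $P$ is a condensation point of $P$. Build a binary tree of nested closed squares, centred at points of $P$ and missing the diagonal, with diameters tending to $0$. Since the projections are injective on $P$, the two successors of each square can be given disjoint first projections and disjoint second projections. The resulting Cantor set is some $K_\xi$ and consists of accumulation points of $P$. The point $(a_\xi,b_\xi)$ is as required. ∎

Taking for $P$ the graph of a bijection between two disjoint uncountable subsets of a given set, we obtain:

(3) Every uncountable subset of $\Gamma$ contains a sequence of distinct points converging to a point of $\Lambda$, and one converging to a point outside $\Lambda$.

## 3. The space $\mathbb F$

Write $\|\cdot\|$ for the norm of $\ell^\infty(\Gamma)$, and $e_\gamma$ for the indicator function of $\{\gamma\}$. Let $Y$ consist of all $x\in\ell^\infty(\Gamma)$ such that $x(\delta_n)\to0$ for every sequence of distinct points $\delta_n$ converging to a point of $\Lambda$. Then:

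- $Y$ is a closed subspace containing $c_0(\Gamma)$.
- Every $x\in Y$ has countable support, by (3).
- If $\gamma_n\to a\notin\Lambda$, then $Y$ contains every bounded function supported in $\{\gamma_n:n\in\mathbb N\}$.

Fix a map $\pi\colon\Gamma\to\Gamma$ such that $\pi^{-1}(t)$ is uncountable for every $t\in\Gamma$. For $x\in\ell^\infty(\Gamma)$ put
$$[x]=\sup_{t\in\Gamma}\sum_{\pi(\gamma)=t}|x(\gamma)|\in[0,\infty].$$
If $[x]<\infty$, define $Lx\in\ell^\infty(\Gamma)$ by $(Lx)(t)=\sum_{\pi(\gamma)=t}x(\gamma)$. Put $D_0=Y$ and $p_0=\|\cdot\|$, and recursively
$$D_{k+1}=\{x\in D_k:[L^kx]<\infty\},\qquad p_{k+1}(x)=\max\{p_k(x),[L^kx]\}.$$
We do not require $L^kx\in Y$. For $x\in D_k$, the function $L^kx$ has countable support and $\|L^kx\|\le p_k(x)$.

Since $[\cdot]$ is lower semicontinuous under pointwise convergence, induction shows that each $(D_k,p_k)$ is a Banach space. Therefore
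$$\mathbb F=\bigcap_{k\ge0}D_k,$$
with the norms $p_0\le p_1\le\cdots$, is a Fréchet space. As $Le_\gamma=e_{\pi(\gamma)}$, it contains each $e_\gamma$, and $p_k(e_\gamma)=1$. The definition also gives:
$$x\in D_k,\ L^kx=0\quad\Longrightarrow\quad x\in\mathbb F\ \text{ and }\ p_n(x)\le p_k(x)\text{ for all }n.\tag{4}$$

Call a sequence $(\gamma_i)$ *$k$-separated* if the points $\pi^k(\gamma_i)$ are distinct. It is then $j$-separated for all $j\le k$. Suppose that $(\gamma_i)$ is $(k-1)$-separated and that the pointwise sum $x=\sum_i\mu_ie_{\gamma_i}$ lies in $Y$. Then $L^jx=\sum_i\mu_ie_{\pi^j(\gamma_i)}$ for $j\le k-1$. Hence $x\in D_{k-1}$ and
$$p_{k-1}(x)=\sup_i|\mu_i|,\qquad p_k(x)=\sup_t\sum_{\pi^k(\gamma_i)=t}|\mu_i|,\qquad L^kx(t)=\sum_{\pi^k(\gamma_i)=t}\mu_i.\tag{5}$$
Here $x\in D_k$ exactly when the second supremum is finite, and the last formula refers to that case.

Take $N$ points that are $(k-1)$-separated and have the same image under $\pi^k$. The sum $x$ of their indicators has $p_{k-1}(x)=1$ and $p_k(x)=N$. Thus no $p_{k-1}$ dominates $p_k$, and **$\mathbb F$ is not normable**.

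**Spreading.** Let $k\ge1$ and $\eta>0$, and let $T\subset\Gamma$ be countably infinite. Choose $t_i\in T$ and $0<\theta_i\le\eta$ with
$$\theta_i\to0,\qquad\sum_{i:\,t_i=t}\theta_i=1\quad(t\in T).$$
For example, list the $j$-th point of $T$ exactly $N+j$ times with weight $1/(N+j)$, where $N\ge1/\eta$. Since the fibres of $\pi$ are infinite, there are $(k-1)$-separated sequences $(\gamma_i)$ with $\pi^k(\gamma_i)=t_i$. For any such sequence and any bounded $\zeta$ supported in $T$, put
$$J\zeta=\sum_i\theta_i\zeta(t_i)e_{\gamma_i}.$$
By (5), the series converges in $D_{k-1}$, its partial sums have $p_{k-1}$-norm at most $\eta\|\zeta\|$, and
$$J\zeta\in D_k,\qquad L^kJ\zeta=\zeta,\qquad p_k(J\zeta)=\|\zeta\|.\tag{6}$$

Let $X_m$ be the closure of $\mathbb F$ in $D_m$. Then
$$D_{m+1}\subset X_m.\tag{7}$$
Indeed, for $x\in D_{m+1}$ take $k=m+1$ and $\zeta=L^kx$. Then $J\zeta\in X_m$, and $x-J\zeta\in\mathbb F$ by (4).

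## 4. Controlled maps

Fix $m\ge0$, $0<\rho\le\infty$ and $C\ge0$. Put $\Omega=\{y\in X_m:p_m(y)<\rho\}$. Call $H\colon\Omega\to Y$ *controlled* if, whenever the arguments lie in $\Omega$,
$$\|H(y)-H(y')\|\le\tfrac18p_m(y-y'),\tag{8}$$
$$\|H(y+v)-H(y)-H(y'+v)+H(y')\|\le C\,p_m(v)\,p_m(y-y').\tag{9}$$
A map $\Omega\cap\mathbb F\to\mathbb F$ satisfying (8) and (9) extends uniquely, by continuity, to a controlled map $\Omega\to Y$. We call it controlled too, and denote the extension by the same letter.

**Lemma 4.1 (diagonality).** *Let $H$ be controlled, $y\in\Omega$, $s\in\mathbb R$ and $p_m(y)+|s|<\rho$. Put*
$$A=\{\gamma\in\Gamma:H(y+se_\gamma)-H(y)\notin\mathbb Re_\gamma\}.$$
*Then $\pi^{m+1}(A)$ is countable.*

*Proof.* Suppose not. Then there are $\eta>0$, an uncountable set $A'\subset A$ on which $\pi^{m+1}$ is injective, and points $\delta_\gamma\ne\gamma$ such that
$$|(H(y+se_\gamma)-H(y))(\delta_\gamma)|\ge\eta\qquad(\gamma\in A').\tag{10}$$

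Let $(\gamma_n)$ be any sequence of distinct points of $A'$ converging to a point outside $\Lambda$. For $w\in\ell^\infty(\mathbb N)$, the function $\Phi w=\sum_nw_ne_{\gamma_n}$ lies in $Y$. The sequence is $(m+1)$-separated, so (5) and (7) give $\Phi w\in D_{m+1}\subset X_m$ and $p_m(\Phi w)=\|w\|$. We may therefore define
$$\Psi\colon\mathbb B\to Y,\qquad \Psi(w)=H(y+s\Phi w)-H(y).$$
By (8) and (9), the functions $w\mapsto \Psi(w)(\delta)$, $\delta\in\Gamma$, are $C'$-regular with a common constant $C'$.

Suppose first that $\delta_\gamma$ takes one value $\delta$ uncountably often. By (3), we can choose $(\gamma_n)$ as above with $\delta_{\gamma_n}=\delta$. Lemma 2.1(a) gives $\Psi(\mathbf e_n)(\delta)\to0$, contradicting (10).

Otherwise $\gamma\mapsto\delta_\gamma$ is injective on an uncountable subset of $A'$. By Lemma 2.2, we can choose $(\gamma_n)$ as above so that the points $\delta_{\gamma_n}$ are distinct and converge to a point of $\Lambda$. Since $\Psi$ takes values in $Y$, we have $\Psi(w)(\delta_{\gamma_n})\to0$ for each $w$. Lemma 2.1(b) gives $\Psi(\mathbf e_n)(\delta_{\gamma_n})\to0$, again contradicting (10). ∎

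**Lemma 4.2 (correction).** *Let $H$ be controlled and $k\ge m+2$. For $j=1,2$, let $y_j\in\Omega$ and let $\zeta_j\in\ell^\infty(\Gamma)$ have countable support. Then there are $u_j\in D_k$ with $y_j-u_j\in\Omega$ such that $d_j=H(y_j)-H(y_j-u_j)$ lies in $D_k$ and:*

*(i) $L^ku_j=\zeta_j$, $\;p_k(u_j)=\|\zeta_j\|$ and $p_k(u_1-u_2)=\|\zeta_1-\zeta_2\|$;*

*(ii) $|L^kd_j|\le\frac18|\zeta_j|$ pointwise;*

*(iii) $p_k(d_1-d_2)\le \kappa$, where*
$$\kappa=\tfrac18\|\zeta_1-\zeta_2\|+C\|\zeta_2\|\big(p_m(y_1-y_2)+\|\zeta_1-\zeta_2\|\big).$$

*Proof.* Choose $0<\eta\le1$ with $\max_jp_m(y_j)+2\eta\max_j\|\zeta_j\|<\rho$. Take spreading data $(t_i,\theta_i)$ for this $\eta$ and a set $T$ containing both supports. Put $s_{j,i}=\theta_i\zeta_j(t_i)$.

We recursively choose a $(k-1)$-separated sequence $(\gamma_i)$ with $\pi^k(\gamma_i)=t_i$ such that the points $y_{j,i}=y_j-\sum_{\nu\le i}s_{j,\nu}e_{\gamma_\nu}$ satisfy
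$$H(y_{j,i-1})-H(y_{j,i})=\mu_{j,i}e_{\gamma_i}\qquad(j=1,2)\tag{11}$$
for some scalars $\mu_{j,i}$.

Suppose $\gamma_1,\dots,\gamma_{i-1}$ have been chosen. By (5), $p_m(y_{j,i-1})+|s_{j',i}|<\rho$ for all $j,j'\in\{1,2\}$. Let $A$ be the union of the two exceptional sets of Lemma 4.1 for the pairs $(y_{j,i-1},-s_{j,i})$. Since $k-1\ge m+1$, the set $\pi^{k-1}(A\cup\{\gamma_1,\dots,\gamma_{i-1}\})$ is countable. Pick $\sigma\in\pi^{-1}(t_i)$ outside this set, and then $\gamma_i$ with $\pi^{k-1}(\gamma_i)=\sigma$. This gives (11).

Put $u_j=J\zeta_j$. Then (i) follows from (6) and the linearity of $J$. Moreover $y_{j,i}\to y_j-u_j\in\Omega$ in the norm $p_m$. Summing (11) gives $d_j=\sum_i\mu_{j,i}e_{\gamma_i}$.

By (8), $|\mu_{j,i}|\le\frac18\theta_i|\zeta_j(t_i)|$. So (5) gives $d_j\in D_k$ and (ii). Using the intermediate point $y_{1,i-1}-s_{2,i}e_{\gamma_i}\in\Omega$, we get from (8) and (9) that
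$$|\mu_{1,i}-\mu_{2,i}|\le\tfrac18|s_{1,i}-s_{2,i}|+C|s_{2,i}|\,p_m(y_{1,i-1}-y_{2,i-1})\le\theta_i\kappa.$$
Now (5) gives (iii). ∎

For controlled maps, the contraction principle holds in the incomplete norm $p_{m+2}$ of $\mathbb F$.

**Lemma 4.3 (fixed points).** *Let $k=m+2$ and $Q=\{y\in\mathbb F:p_k(y)\le\tau\}$, where $0<\tau<\rho$ or $\tau=\rho=\infty$. Let $P$ be a topological space, and let*
$$P\times(\Omega\cap\mathbb F)\to\mathbb F,\qquad(\xi,y)\mapsto H_\xi(y),$$
*be continuous for the Fréchet topology. Suppose that each $H_\xi$ is controlled, maps $Q$ into $Q$, and is $\frac12$-Lipschitz on $Q$ for $p_k$. Then $H_\xi$ has a unique fixed point $y_\xi\in Q$, and $\xi\mapsto y_\xi\in\mathbb F$ is continuous.*

*Proof.* Uniqueness is clear.

*Existence.* The iterates $H_\xi^n(0)$ converge in $D_k$ to some $y\in\Omega$ with $p_k(y)\le\tau$. By (8), $y$ is fixed by the extension of $H_\xi$.

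Suppose $y\in D_l$ for some $l\ge k$. Apply Lemma 4.2 at level $l$, with $y_1=y_2=y$ and $\zeta_1=\zeta_2=\zeta=L^ly$, to obtain $u$ and $d$. By (4), $y-u\in\mathbb F$, and so $w=H_\xi(y-u)\in\mathbb F$. Since $y=w+d$, we have $|\zeta|\le|L^lw|+\frac18|\zeta|$ pointwise. Hence
$$[L^ly]\le2[L^lw]<\infty,$$
that is, $y\in D_{l+1}$. By induction $y\in\mathbb F$, so $y\in Q$.

*Continuity.* Let $\xi\to\xi_0$ along a net. Put $y_0=y_{\xi_0}$ and $v_\xi=y_\xi-y_0$. Then
$$p_k(v_\xi)\le2p_k(H_\xi(y_0)-y_0)\to0.$$
Suppose $p_l(v_\xi)\to0$ for some $l\ge k$. Apply Lemma 4.2 at level $l$ to $H_\xi$, the point $y_\xi$ and the function $L^lv_\xi$, to obtain $u_\xi$ and $d_\xi$. By (4), $v_\xi-u_\xi\in\mathbb F$ and $p_n(v_\xi-u_\xi)\le2p_l(v_\xi)$ for *every* $n$. Thus $y_\xi-u_\xi\to y_0$ in $\mathbb F$, and
$$w_\xi=H_\xi(y_\xi-u_\xi)-y_0\to0\quad\text{in }\mathbb F.$$
Since $v_\xi=w_\xi+d_\xi$, we get as before $[L^lv_\xi]\le2[L^lw_\xi]\to0$. So $p_{l+1}(v_\xi)\to0$, and induction completes the proof. ∎

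## 5. Proof of Theorem 1

Let $g$ be as in the definition of (IF), with $F=\mathbb F$. We may assume that $(x_0,y_0)=(0,0)$, that $g(0,0)=0$, and that the partial differential in $y$ at the origin is the identity. Put $h_x(y)=h(x,y)=y-g(x,y)$, so that $h_0(0)=0$ and $h_0'(0)=0$.

**Step 1: estimates with loss.** Fix $l\ge0$. The second differential of $h$ is continuous, and bilinear in the directions. So there are a convex open $0$-neighbourhood $U\subset E$, a continuous seminorm $q$ on $E$, and numbers $n,\rho,C$ such that $h$ is defined for $x\in U$, $p_n(y)<\rho$, and there
$$p_l\big(d^2h((x,y);(x',y'),(0,v))\big)\le C\,(q(x')+p_n(y'))\,p_n(v).$$
Integrate along segments from the origin, and shrink $U$ and $\rho$. This gives, for $x\in U$ and $p_n(y)<\rho$,
$$p_l(h_x'(y)v)\le\tfrac18p_n(v),\qquad p_l(h_x''(y)(v,w))\le Cp_n(v)p_n(w).\tag{12}$$

First use (12) with $l=0$, and call the resulting numbers $m,\rho,C$. By integration, each $h_x$ with $x\in U$ is controlled. Put $k=m+2$. Next use (12) with $l=k$, shrinking $U$, and call the resulting index and radius $n$ and $\rho'$.

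Choose $\tau>0$ with $2\tau<\min\{\rho,\rho'\}$ and $2C\tau\le\frac18$. Put $Q=\{y\in\mathbb F:p_k(y)\le\tau\}$.

**Step 2: removing the loss.** Let $x\in U$, $y_1,y_2\in Q$ and $\Delta=p_k(y_1-y_2)$. Apply Lemma 4.2 to $h_x$ with $\zeta_j=L^ky_j$. By (4), the points $\tilde y_j=y_j-u_j$ lie in $\mathbb F$ and satisfy
$$p_n(\tilde y_j)\le2\tau<\rho',\qquad p_n(\tilde y_1-\tilde y_2)\le2\Delta.$$
So (12) gives $p_k(h_x(\tilde y_1)-h_x(\tilde y_2))\le\Delta/4$. Lemma 4.2(iii) gives $p_k(d_1-d_2)\le\Delta/8+2C\tau\Delta\le\Delta/4$. Therefore
$$p_k(h_x(y_1)-h_x(y_2))\le\tfrac12p_k(y_1-y_2).\tag{13}$$

**Step 3: a continuous inverse.** Shrink $U$ so that $p_k(h_x(0))<\tau/4$ on $U$. Define the open sets $W=\{p_k<\tau/4\}$ and $Q^\circ=\{p_k<\tau\}$ in $\mathbb F$. For $(x,z)\in U\times W$, the controlled map $z+h_x$ sends $Q$ into $Q^\circ$. By (13) and Lemma 4.3, it has a unique fixed point $\varphi(x,z)\in Q$, and $\varphi$ is continuous. Thus $\Theta$ maps the open neighbourhood
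$$\{(x,y)\in U\times Q^\circ:g(x,y)\in W\}$$
of the origin homeomorphically onto $U\times W$, with inverse $(x,z)\mapsto(x,\varphi(x,z))$.

**Step 4: differentiability.** For $x\in U$ and $y,y'\in Q^\circ$, put
$$A(x,y,y')v=\int_0^1h_x'(y+s(y'-y))v\,ds.$$
This is jointly continuous in all four variables. By (12) and (13), $\|Av\|\le\frac18p_m(v)$ and $p_k(Av)\le\frac12p_k(v)$. Apply Lemma 4.3, with $\tau=\rho=\infty$, to the maps $v\mapsto w+A(x,y,y')v$. It shows that $\mathrm{id}-A(x,y,y')$ is bijective and that $(\mathrm{id}-A(x,y,y'))^{-1}w$ is jointly continuous in $(x,y,y',w)$.

Put $y_t=\varphi(x+tx',z+tz')$. Subtracting the fixed point equations gives
$$\frac{y_t-y_0}t=(\mathrm{id}-A(x,y_0,y_t))^{-1}\Big(z'+\int_0^1d_1h(x+stx',y_t)x'\,ds\Big).$$
Write $T(x,y)=h_x'(y)$ and $R=(\mathrm{id}-T)^{-1}$. Letting $t\to0$, we find that $\varphi$ is $C^1$, with
$$d\varphi((x,z);(x',z'))=R(x,\varphi(x,z))\big(z'+d_1h(x,\varphi(x,z))x'\big).\tag{14}$$

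The identity $R(b)-R(a)=R(b)(T(b)-T(a))R(a)$ and joint continuity show that $(a,w)\mapsto R(a)w$ has the directional derivative
$$R(a)\big(w'+(\partial_{a'}T)(a)R(a)w\big)$$
in the direction $(a',w')$. Since $(a,w)\mapsto T(a)w$ is $C^{r-1}$, induction shows that $(a,w)\mapsto R(a)w$ is $C^{r-1}$. A second induction, using (14), shows that $\varphi$ is $C^r$. ∎

## 6. Proof of Theorem 2

**Permanence of (IF).** Suppose $F_1$ and $F_2$ have (IF). Let $g=(g_1,g_2)$ take values in $F_1\times F_2$, with its partial differential at the base point normalized to the identity. By (IF) for $F_1$, the map $\Theta_1(x,y_1,y_2)=(x,g_1(x,y_1,y_2),y_2)$ is a local diffeomorphism. The map $\Theta\circ\Theta_1^{-1}$ changes only the last coordinate, and its partial differential in that coordinate at the base point is the identity. So it is a local diffeomorphism by (IF) for $F_2$. Hence $F_1\times F_2$ has (IF).

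Conversely, if $F_1\times F_2$ has (IF), then so does $F_1$: apply the property to $g\times\mathrm{id}_{F_2}$ and restrict to $y_2=0$. By Theorem 1 and the Banach case, every space in $\mathcal K$ therefore has (IF) as a real space.

**Analytic maps.** If $g$ is complex analytic, the smooth local inverse of $\Theta$ has complex linear differentials, so it is complex analytic. If $g$ is real analytic, then by definition it has a complex analytic extension, with values in $F_{\mathbb C}\in\mathcal K$. On small conjugation-invariant neighbourhoods, the extension of $\Theta$ and its inverse commute with conjugation. The inverse thus restricts to a real analytic inverse of $\Theta$. So the conclusion of (IF) holds in $\mathcal K$ for $r=\omega$ as well.

(a) In charts, the right inverse identifies the model space of $M$ with $\ker T_xf\times F$, where $F\in\mathcal K$ is the model space of $N$. The partial differential of $f$ along $F$ is then the identity. By (IF), $(v,y)\mapsto(v,f(v,y))$ is a chart near $x$. In this chart $f$ is the projection onto $F$.

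(b) In charts, write $f=(f_1,f_2)$, from an open subset of $F\in\mathcal K$ to $F\times Z$, with $f'(0)y=(y,0)$. By (IF), $f_1$ is a local diffeomorphism at $0$. Hence so is $(y,z)\mapsto(f_1(y),f_2(y)+z)$. Its inverse is a chart in which $f$ becomes $y\mapsto(y,0)$.

(c) Choose a chart $(\phi_1,\phi_2)$ of $G$ centred at $e$, with values in $L(H)\times Z$, in which $H$ is given by $\phi_2=0$. Here $Z\cong L(G)/L(H)$. Let $S=\{\phi_1=0\}$. By [G, Lemma 8.1], the conclusion holds if multiplication $S\times H\to G$ is a local diffeomorphism at $(e,e)$.

Suppose $Z\in\mathcal K$. The map $(x,s)\mapsto\phi_2(s^{-1}x)$, defined near $(e,e)\in G\times S$, has partial differential $-\mathrm{id}_Z$ in $s$ at $(e,e)$. By (IF), there is a $C^r$-map $\sigma$ such that, near $(e,e)$, we have $s^{-1}x\in H$ exactly when $s=\sigma(x)$. Then $x\mapsto(\sigma(x),\sigma(x)^{-1}x)$ is a local inverse of multiplication.

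If $L(H)\in\mathcal K$, argue in the same way with $(x,h)\mapsto\phi_1(xh^{-1})$. ∎

## 7. Proof of Theorem 3

The implication (ii)⇒(i) is Theorem A. We construct counterexamples in all remaining cases.

Fix a smooth $\chi\colon\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[1,\infty)$. Fix also smooth functions $b_k\colon\mathbb R\to[0,1]$, compactly supported in $(\frac1{k+1},\frac1k)$, and points $t_k$ with $b_k(t_k)=1$.

**Lemma 7.1.** *Let $F$ be separable and not a Banach space. There is a continuous seminorm $|\cdot|$ on $F$ with the following property. For every continuous seminorm $p$, every $k\in\mathbb N$ and every $0<\varepsilon<1$, there are a smooth map $h\colon F\to F$ and $z\in F$ such that:*

*(i) $p(z)\le\varepsilon$, and $p(d^jh(y;v_1,\dots,v_j))\le\varepsilon|v_1|\cdots|v_j|$ for $0\le j\le k$ and all $y,v_1,\dots,v_j$;*

*(ii) $\mathrm{id}-\beta h'(y)$ is an automorphism for all $y\in F$ and $\beta\in[0,1]$;*

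*(iii) $y-h(y)\ne z$ for all $y\in F$.*

*Proof.* Suppose first that $F$ has no continuous norm. Take $|\cdot|=0$. Choose $e\neq0$ with $p(e)=0$, and $\ell\in F'$ with $\ell(e)=1$. Then $h(y)=(\ell(y)-\arctan\ell(y))e$ and $z=2e$ have the required properties.

Now suppose $F$ has a continuous norm. Then some continuous norm $q$ is not dominated by any complete continuous norm. For otherwise the complete continuous norms would define the topology, and any two of them would be dominated by a third. They would all be equivalent by the open mapping theorem, and $F$ would be a Banach space.

The completion $F_q$ of $(F,q)$ is separable, so it has a norming sequence of functionals $\ell_n$ of norm one. Put $|y|^2=\sum_{n\ge1}2^{-n}\ell_n(y)^2$. This is a Hilbertian norm on $F_q$ with $|\cdot|\le q$. Let $\mathcal H\supset F_q$ be the corresponding Hilbert completion.

We may assume $p\ge q$. The image of the canonical map $F_p\to F_q$ between the completions is strictly larger than $F$. Otherwise the quotient norm would be a complete norm on $F$ lying between $q$ and $p$. So there is $\hat a\in F_p$ with $p(\hat a)<\varepsilon$ whose image $a$ is not in $F$.

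Let $C_n$ bound the derivatives of orders $0,\dots,k$ of $y\mapsto\chi(n|y|^2)$ on $\mathcal H$. Choose $a_n\in F$ converging to $\hat a$ so fast that $p(a_1)<\varepsilon$ and $\sum_nC_np(a_{n+1}-a_n)<\varepsilon$. Put
$$z=a_1,\qquad h(y)=\sum_{n\ge1}\chi(n|y-a|^2)(a_{n+1}-a_n).$$
Since $a\notin F$, the sum is locally finite on $F$. So $h\colon F\to F$ is smooth, and (i) holds.

Each $h'(y)$ has finite rank, and $|h'(y)v|\le\varepsilon|v|$. Thus $\mathrm{id}-\beta h'(y)$ is an injective finite-rank perturbation of the identity, which gives (ii).

Finally, the same series defines a contraction $h$ of $\mathcal H$ with $h(a)=a-a_1$. So $a$ is the only solution of $y-h(y)=z$ in $\mathcal H$. This gives (iii). ∎

**Gluing.** We use the following observation twice. Let $X$ be locally convex, and let $u\colon X\times F\to F$ vanish for $x=0$ and be smooth for $x\ne0$. If $u$ and all its differentials extend continuously by zero to $x=0$, then $u$ is smooth. Indeed, a line through a point of $\{0\}\times F$ either stays in that set or meets it only once. So the mean value inequality shows inductively that the extensions are the directional derivatives.

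### Metrizable non-Banach spaces

Write $F=\mathbb R\times F_0$. Then $F_0$ is separable, metrizable and not Banach. Let $(q_k)$ be an increasing sequence of seminorms defining its topology. Apply Lemma 7.1 in $F_0$ to $(q_k,k,\varepsilon_k)$, obtaining $h_k$ and $z_k$. Take $\varepsilon_k<1/k$ so small that the derivatives of order at most $k$ of $b_k(t)h_k(y)$ have $q_k$-size at most $1/k$ on directions $(t',y')$ with $|t'|+|y'|\le1$. Put
$$f(t,y)=\Big(t,\;y-\sum_kb_k(t)h_k(y)\Big).\tag{15}$$
By the gluing observation, $f$ is smooth. Its differentials are triangular, and are automorphisms by Lemma 7.1(ii). We have $f(0,0)=(0,0)$, but $f$ omits the points $(t_k,z_k)$, which tend to $(0,0)$. So $f$ is not open. This proves the last assertion of Theorem 3.

### Arbitrary separable non-Banach spaces

Let $I$ be the set of pairs $i=(q_i,k_i)$, where $q_i$ is a continuous seminorm on $F$ and $k_i\in\mathbb N$, directed componentwise. Let $X$ be the space of finitely supported functions $I\to\mathbb R$, topologized by the $\ell^2$-norm and the seminorms
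$$N_j(x)=\sup\{k_i|x(i)|:i\not\ge j\},\qquad j\in I,$$
where $\sup\emptyset=0$. The net $x_i=k_i^{-1}1_{\{i\}}$ tends to $0$ in $X$.

Put $\beta_i(x)=\chi(9k_i^2\|x-x_i\|_2^2)$. Its support lies in the $\ell^2$-ball of radius $1/(3k_i)$ about $x_i$, and $\beta_i=1$ on the ball of radius $1/(6k_i)$. These supports are pairwise disjoint, miss $0$, and form a locally finite family in $X\setminus\{0\}$. The neighbourhood $\{N_j<\frac12\}$ meets only the supports with $i\ge j$.

Apply Lemma 7.1 to $(q_i,k_i,\varepsilon_i)$, obtaining $h_i$ and $z_i$. Take $\varepsilon_i\le1/(12k_i)$ so small that the derivatives of order at most $k_i$ of $\beta_i(x)h_i(y)$ have $q_i$-size at most $1/k_i$ on directions with $\|x'\|_2+|y'|\le1$. By the gluing observation,
$$f\colon X\times F\to F,\qquad f(x,y)=y-\sum_i\beta_i(x)h_i(y),$$
is smooth. It is a naïve submersion by Lemma 7.1(ii).

Suppose $f$ were a $C^1$-submersion. Near the origin, choose charts with $\psi\circ f\circ\phi^{-1}$ linear, and let $S$ be a continuous linear right inverse of this linear map. Then
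$$\sigma(a,w)=\phi^{-1}\big(\phi(a)+S(\psi(f(a)+w)-\psi(f(a)))\big)$$
is $C^1$ near $(0,0)$, with $\sigma(a,0)=a$ and $f(\sigma(a,w))=f(a)+w$. By continuity of $d\sigma$ and the mean value inequality, there is a continuous seminorm $p$ on $F$ such that, for $a$ near $0$ and $p(w)\le1$, the point $\sigma(a,w)$ is defined and
$$\|\mathrm{pr}_X(\sigma(a,w)-a)\|_2\le p(w).$$
For large $i$, take $a=(x_i,0)$ and $w=z_i+h_i(0)$. Then $p(w)\le2\varepsilon_i\le1/(6k_i)$. So the point $(x,y)=\sigma(a,w)$ satisfies $\beta_i(x)=1$, and
$$y-h_i(y)=f(x,y)=f(a)+w=z_i.$$
This contradicts Lemma 7.1(iii). Hence condition (i) of Theorem 3 fails for every $r$.

### Infinite-dimensional Banach spaces and $r=1$

Separability is not needed here. Write $F=\mathbb R\times F_0$. By the Josefson–Nissenzweig theorem [D, Ch. XII], there is a weak\*-null sequence of norm-one functionals $\ell_k\in F_0'$. Choose $v_k$ with $\ell_k(v_k)=1$ and $\|v_k\|\le2$. Define $f$ by (15), with
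$$h_k(y)=(1-\tfrac1k)\,\varepsilon_k\sin(\ell_k(y)/\varepsilon_k)\,v_k,\qquad \varepsilon_k=\frac{2^{-k}}{1+\|b_k'\|_\infty}.$$
The series converges uniformly. The derivative of its $k$-th term in the direction $(t',y')$ has norm at most $2^{1-k}|t'|+2|\ell_k(y')|$. The terms have disjoint supports, and $\ell_k\to0$ uniformly on compact sets. So the differentiated series converges uniformly on compact sets, and $f$ is $C^1$.

Each differential of $f$ is triangular, with diagonal entries $1$ and $\mathrm{id}-c\,\ell_k(\cdot)v_k$ for some $k$ and some $|c|<1$. It is therefore an automorphism.

If $f$ were a $C^1$-submersion, it would thus be a local $C^1$-diffeomorphism at the origin. For large $k$ we would have
$$df^{-1}\big((t_k,0);(0,v_k/k)\big)=(0,v_k).$$
The left side tends to $0$ by continuity of $df^{-1}$, whereas $\|v_k\|\ge1$. This contradiction completes the proof of Theorem 3. ∎

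## References

[BDH] E. Behrends, S. Dierolf, P. Harmand, *On a problem of Bellenot and Dubinsky*, Math. Ann. 275 (1986).

[D] J. Diestel, *Sequences and Series in Banach Spaces*, Springer, 1984.

[DR] T. Diez, G. Rudolph, *Normal form of equivariant maps in infinite dimensions*, arXiv:2010.10165.

[E] I. Ekeland, *An inverse function theorem in Fréchet spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 91–105.

[G] H. Glöckner, *Fundamentals of submersions and immersions between infinite-dimensional manifolds*, arXiv:1502.05795.

[G1] H. Glöckner, *Implicit functions from topological vector spaces to Banach spaces*, Israel J. Math. 155 (2006).

[GN] H. Glöckner, K.-H. Neeb, *Infinite-Dimensional Lie Groups*, arXiv:2602.12362.

[Há] P. Hájek, *Smooth functions on $c_0$*, Israel J. Math. 104 (1998).

[Ham] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. 7 (1982).

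[Hi] S. Hiltunen, *Implicit functions from locally convex spaces to Banach spaces*, Studia Math. 134 (1999).

[IZ] M. Ivanov, N. Zlateva, *Inverse function theorem in Fréchet spaces*, arXiv:2005.12605.

[KL] P. Koszmider, N. J. Laustsen, *A Banach space induced by an almost disjoint family, admitting only few operators and decompositions*, Adv. Math. 381 (2021).

[L] S. G. Lobanov, *Picard's theorem for ordinary differential equations in locally convex spaces*, Russian Acad. Sci. Izv. Math. 41 (1993), 465–487.

[Mo] V. B. Moscatelli, *Strongly nonnorming subspaces and prequojections*, Studia Math. 95 (1990).

[Mü] O. Müller, *A metric approach to Fréchet geometry*, arXiv:math/0612379.

[P] Yu. I. Prostov, *Theorem on the differentiability of the inverse function is false for homeomorphisms of nonnormable Fréchet spaces*, Math. Notes 47 (1990), 170–178.
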